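\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Rx}{\mathsf{Rx}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\hd}[1]{\smallskip\noindent\underline{\bf #1}:}

\begin{document}

\title{Blind Index Coding with Long Packets: Capacity for Three Receivers and for Two Cache Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study blind index coding, in which each receiver has cached a random subset of the packets intended for the others and the transmitter knows only the caching probabilities. The capacity region is open already for three receivers, where the inner and outer bounds of Kao, Maddah-Ali and Avestimehr do not meet. We show that the answer depends on the packet length. As the packets grow, the three-receiver capacity region converges to their outer bound for all caching probabilities. The scheme encodes two messages along different axes of an array and then adds them. In contrast, when all caching probabilities are positive, no code of any fixed packet length attains that bound, apart from two explicit families of instances. This includes the original one-bit model. For any number of receivers, we find the long-packet capacity region when there are two cache profiles, and we determine when random coding is optimal.
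\end{abstract}

\section{Introduction}

A receiver that holds part of the traffic of other users can be served at a lower cost. Index coding~\cite{birk,baryossef} and coded caching~\cite{man} quantify this gain, and both let the transmitter see what is in each cache. However, when caches are filled by overhearing or by independent random choices, reporting their contents requires an uplink that may not exist. The transmitter then knows only how likely each packet is to be cached. This is the \emph{blind index coding} problem of Kao, Maddah-Ali and Avestimehr~\cite{kao}.

With two receivers on a noiseless link, random linear combinations of all packets are optimal. With three, one receiver can do better by resolving only a sum of the two interfering messages. The sum is cheap to resolve if the parts that this receiver misses from the two messages overlap, but the transmitter does not know which parts those are. Adding packets one to one creates an overlap by chance, but then the two intended receivers cannot decode, because they miss some packets too. Protecting each message with an erasure code restores decoding and reduces the overlap. This paper resolves that conflict for long packets.

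\hd{Related Work and Literature Review} The closest work is~\cite{kao}, which treats one-bit packets. It gives an inner bound for three receivers, based on adding uncoded bits to random combinations. It also gives outer bounds for three and for $K$ receivers, based on a strong data processing inequality. The inner and outer bounds agree only in special cases, and to our knowledge the gap has not been closed since. The three-receiver outer bound that we use is theirs.

Also related is the work of Vahid, Lin, Wang and Lai~\cite{vlwl} on two-user broadcast erasure channels with random caches. Their converse combines two devices: a better placed receiver can emulate another one, and an extremal entropy inequality limits how much a random cache can reduce the entropy of a signal. Their blind schemes pre-encode two streams in different ways and send the sum. Our converse uses devices of the same kind, and our codes also add separately encoded messages. The extremal inequality, applied to two messages at once, bounds the overlap by a \emph{product} of two fractions. We look for two pre-encoders that attain this product, and we show that bounded packets cannot attain it.

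Several tools come from elsewhere. Encoding along the axes of an array is the idea of product codes~\cite{elias}, and related layouts appear in distributed storage~\cite{rashmi}. Binning for several decoders is from~\cite{sw,sgarro}. The derivative formula in Lemma~\ref{lem:basic} is the EXIT identity~\cite{exit}. Our impossibility proof is close in spirit to converses for multiple descriptions without excess rate~\cite{ahlswede} and for graceful degradation~\cite{kop}. Letting the packet length grow is customary for packet erasure channels~\cite{wang,gatz}.

\hd{Contributions} We determine the long-packet capacity region of every three-receiver instance. We then decide, at every fixed packet length, whether the outer bound of~\cite{kao} is tight. The same codes give two results for any number of receivers. Table~\ref{tab} lists the results. We do not find the exact region at a fixed packet length in the cases where we prove that the bound of~\cite{kao} is loose.

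\begin{table}[t]
\centering
\caption{Summary of Results}\label{tab}
\begin{tabular}{|c|c|l|c|}
\hline
Receivers & Packet length & Result & Theorem\\ \hline\hline
3 & $L\to\infty$ & Capacity region, all parameters & \ref{thm:three}\\ \hline
3 & any fixed $L$ & When the outer bound of~\cite{kao} is tight & \ref{thm:finite}\\ \hline
any $K$ & $L\to\infty$ & Capacity region, two cache profiles & \ref{thm:two}\\ \hline
any $K$ & $L\to\infty$ & When random coding is optimal & \ref{thm:cycle}\\ \hline
\end{tabular}
\end{table}

\hd{Paper Organization} Section~\ref{sec:problem} defines the problem, and Section~\ref{sec:main} states and illustrates the results. The proofs occupy Sections~\ref{sec:conv}--\ref{sec:finite}, and Section~\ref{sec:concl} lists what remains open.

\section{Problem Formulation}\label{sec:problem}

A transmitter has independent messages $W=(W_1,\dots,W_K)$, and receiver $\Rx_i$ wants $W_i$. Message $W_j$ consists of $m_j$ independent packets $W_j[e]$, each uniform on $\F_2^L$. Entropies are measured in packets, that is, with logarithms to the base $2^L$.

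\hd{Channel model} The transmitter broadcasts a sequence $X$ of $n$ packets, which every receiver obtains without error.

\hd{Available receiver side-information} Receiver $\Rx_i$ misses each packet of $W_j$ with probability $\mu_{ij}$ and has it cached otherwise. These events are independent of each other and of $W$. As in~\cite{kao,vlwl}, a receiver caches nothing of its own message, so $\mu_{ii}=1$. We write $\mu_i=(\mu_{i1},\dots,\mu_{iK})$. The cache $V_i$ consists of the cached packets and their indices.

For $x\in[0,1]^K$, we denote by $V(x)$ a \emph{virtual cache} that misses each packet of $W_j$ independently with probability $x_j$. Thus $V_i$ has the law of $V(\mu_i)$.

\hd{Encoding and decoding} The transmitter knows the numbers $\mu_{ij}$ but no cache index, so $X$ is a function of $W$ alone. Receiver $\Rx_i$ estimates $W_i$ from $(X,V_i)$.

\hd{Capacity region} A tuple $R=(R_1,\dots,R_K)\ge0$ is achievable at packet length $L$ if there are codes with $m_j/n\to R_j$ whose average error probabilities vanish as $n\to\infty$. The set $\cC_L$ of such tuples is closed, by a diagonal argument. It is also closed under lowering any rate, since surplus packets can be fixed to suitable constants. The model of~\cite{kao} is $L=1$. The \emph{long-packet capacity region} $\cC_\infty$ is the closure of $\bigcup_L\cC_L$.

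\section{Main Results}\label{sec:main}

\subsection{Statement of the Main Results}

Let $K=3$ and $\{i,j,k\}=\{1,2,3\}$. We call $\Rx_i$ \emph{weak} if $\mu_{ij}>\mu_{kj}$ and $\mu_{ik}>\mu_{jk}$, that is, if it is the less informed holder of both interfering messages. At most one receiver is weak, because a weak $\Rx_j$ would need $\mu_{jk}>\mu_{ik}$. For a weak receiver, define
\begin{equation}\label{eq:gamma}
\gamma_i(R)=(\mu_{ij}-\mu_{kj})(\mu_{ik}-\mu_{jk})\min\Big\{\frac{R_j}{1-\mu_{jk}},\frac{R_k}{1-\mu_{kj}}\Big\},
\end{equation}
and for any other receiver set $\gamma_i(R)=0$. Let $\cO$ be the set of $R\ge0$ such that
\begin{equation}\label{eq:O}
R_i+\mu_{ij}R_j+\mu_{ik}R_k-\gamma_i(R)\le1,\qquad i=1,2,3.
\end{equation}
This is the outer bound of~\cite{kao}.

\begin{theorem}\label{thm:three}
For three receivers and all $\mu_{ij}\in[0,1]$, we have $\cC_\infty=\cO$. More precisely, there is a constant $c$, depending only on the $\mu_{ij}$, such that for all large $L$,
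\[
\Big(1-c\sqrt{(\log L)/L}\Big)\,\cO\ \subseteq\ \cC_L\ \subseteq\ \cO .
\]
\end{theorem}

The next theorem shows that the limit in $L$ cannot be avoided.

\begin{theorem}\label{thm:finite}
Let $K=3$, let $\mu_{ij}<1$ for all $i\ne j$, and fix any $L\ge1$. Then $\cC_L=\cO$ if and only if
\begin{enumerate}
\item no receiver is weak, or
\item the weak receiver $\Rx_i$ has $\mu_{jk}=\mu_{kj}=0$.
\end{enumerate}
In every other case, $\cC_L$ contains no tuple that meets the weak receiver's constraint in~\eqref{eq:O} with equality and has $(1-\mu_{kj})R_j=(1-\mu_{jk})R_k>0$.
\end{theorem}

\begin{remark}[Bits and packets are not interchangeable]
The capacity of an erasure channel, measured in packets, does not depend on the packet length. Here it does. Outside the two listed cases, each $\cC_L$ is strictly smaller than $\cC_{L'}$ for some $L'>L$. This holds for all codes, linear or not.
\end{remark}

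For general $K$ we need one more definition. Let $G$ be a set of messages with \emph{thresholds} $\nu_j\in[0,1]$, $j\in G$. For $x\in[0,1]^K$, put
\begin{equation}\label{eq:xi}
\xi_j=\frac{(x_j-\nu_j)^+}{1-\nu_j},\qquad d_j=(1-\nu_j)R_j,
\end{equation}
with $\xi_j=0$ if $\nu_j=1$. With independent $B_j\sim\mathrm{Ber}(\xi_j)$, define
\begin{equation}\label{eq:Phi}
\Phi_G(x;\nu)=\sum_{j\in G}\min\{x_j,\nu_j\}R_j+\E\Big[\max_{j\in G}B_jd_j\Big].
\end{equation}
This will be the space that the messages in $G$ occupy at a receiver with miss probabilities $x$. Since $\min\{x_j,\nu_j\}R_j+\xi_jd_j=x_jR_j$, we have
\begin{align}
\Phi_G(x;\nu)&=\textstyle\sum_{j\in G}x_jR_j\quad\text{if at most one $\xi_j$ is positive},\label{eq:Phi1}\\
\Phi_{\{j,k\}}(x;\nu)&=x_jR_j+x_kR_k-\xi_j\xi_k\min\{d_j,d_k\}.\label{eq:Phi2}
\end{align}
In particular, the left side of~\eqref{eq:O} equals $R_i+\Phi_{\{j,k\}}(\mu_i;\nu)$ with $\nu_j=\mu_{kj}$ and $\nu_k=\mu_{jk}$.

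\begin{theorem}\label{thm:two}
Suppose that the $K$ receivers split into two groups $G_1,G_2$, and that there are profiles $\theta^1,\theta^2\in[0,1]^K$ with $\mu_{ij}=\theta^g_j$ for all $i\in G_g$ and $j\ne i$. Write $\bar g=3-g$. Then $\cC_\infty$ is the set of $R\ge0$ such that
\begin{equation}\label{eq:two}
R_i+\sum_{j\in G_g\setminus\{i\}}\theta^g_jR_j+\Phi_{G_{\bar g}}(\theta^g;\theta^{\bar g})\le1,\qquad g=1,2,\quad i\in G_g.
\end{equation}
\end{theorem}

Random coding, in which everyone decodes everything, achieves the region $\mathcal R_0$ of tuples $R\ge0$ with $\sum_j\mu_{ij}R_j\le1$ for all $i$. For each $i$, let $\mathcal D_i$ be the digraph on the receivers other than $i$ that has an arc $j\to k$, $j\neq k$, whenever $\mu_{jk}<\mu_{ik}$.

\begin{theorem}\label{thm:cycle}
Let $\mu_{ij}<1$ for all $i\ne j$. Then $\cC_\infty=\mathcal R_0$ if and only if every $\mathcal D_i$ is acyclic.
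\end{theorem}

This is a blind counterpart of the fact that, in classical index coding, coding helps exactly when the side-information graph has a cycle~\cite{baryossef}.

\subsection{Illustration of the results}

Take $\mu_{31}=\mu_{32}=\frac23$ and let the other four miss probabilities be $\frac13$. Then $\Rx_3$ is weak, and its constraint reads
\[
R_3+\tfrac23(R_1+R_2)-\tfrac16\min\{R_1,R_2\}\le1.
\]
Random coding gives the symmetric rate $3/7$. By Theorems~\ref{thm:three} and~\ref{thm:finite}, the symmetric capacity tends to $6/13$ as $L\to\infty$, and it is strictly below $6/13$ for every $L$.

For Theorem~\ref{thm:two}, let $m$ receivers miss a fraction $\nu$ of each interfering message, and let one more receiver miss a fraction $\epsilon>\nu$. The reciprocal of the long-packet symmetric capacity is
\[
1+m\nu+(1-\nu)\Big[1-\Big(\frac{1-\epsilon}{1-\nu}\Big)^m\Big],
\]
against $1+m\epsilon$ for random coding. The poorly cached receiver therefore costs less than one additional message, whatever the value of $m$.

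\subsection{Organization of the Proofs}

Section~\ref{sec:conv} gives the converse parts of Theorems~\ref{thm:three}, \ref{thm:two} and~\ref{thm:cycle}. Section~\ref{sec:ach} constructs the codes and completes Theorems~\ref{thm:three} and~\ref{thm:two}. Section~\ref{sec:cyc} completes Theorem~\ref{thm:cycle}, and Section~\ref{sec:finite} proves Theorem~\ref{thm:finite}. One technical step is deferred to the Appendix.

\section{Converse Proofs of Theorems~\ref{thm:three}, \ref{thm:two} and~\ref{thm:cycle}}\label{sec:conv}

The arguments of this section follow the methods of~\cite{kao,vlwl}. Fix $L$ and a sequence of codes that achieves $R$. Define
\[
F(x)=\tfrac1nH(X\,|\,V(x)),\qquad \Gamma(x)=\tfrac1nH(W\,|\,X,V(x)).
\]
Since $X$ is a function of $W$,
\begin{equation}\label{eq:FG}
F(x)+\Gamma(x)=\sum_jx_j\frac{m_j}{n}.
\end{equation}
We write $x|_{j\to y}$ for $x$ with its $j$th coordinate replaced by $y$. All $o(1)$ terms refer to $n\to\infty$ and are uniform in $x$.

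\begin{lemma}\label{lem:basic}
The functions $F$ and $\Gamma$ are non-decreasing in each coordinate, and $0\le F\le1$. Moreover:
\begin{enumerate}
\item[(a)] (Extremal inequality) Let $V_{-e}(x)$ be $V(x)$ with packet $W_j[e]$ removed. Then
\begin{equation}\label{eq:exit}
\frac{\partial\Gamma}{\partial x_j}(x)=\frac1n\sum_{e=1}^{m_j}H\big(W_j[e]\,\big|\,X,V_{-e}(x)\big).
\end{equation}
The function $\Gamma$ is convex, and $F$ is concave, in each coordinate separately. In particular, if $x_j>\nu_j$,
\begin{equation}\label{eq:chord}
F(x)\ge(1-\xi_j)F(x|_{j\to\nu_j})+\xi_jF(x|_{j\to1}).
\end{equation}
\item[(b)] (Emulation) If $x_k\le\mu_{ik}$ for all $k\ne i$, then $\Gamma(x)\le\Gamma(x|_{i\to0})+o(1)$. Equivalently,
\[
F(x)\ge F(x|_{i\to0})+x_iR_i-o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\le x'$, then $V(x')$ can be generated by erasing further packets of $V(x)$. This gives monotonicity. The bound $F\le1$ holds because $X$ has $n$ packets.

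(a) Give every packet its own miss probability. Then $n\Gamma$ is affine in each of them, and by the chain rule its slope for packet $W_j[e]$ is $H(W_j[e]\,|\,X,V_{-e}(x))$. Summing over $e$ gives~\eqref{eq:exit}. By the coupling above, each term is non-decreasing in $x_j$. Hence $\Gamma$ is convex in $x_j$, and $F$ is concave in $x_j$ by~\eqref{eq:FG}.

(b) By the chain rule, $\Gamma(x)=\frac1nH(W_i\,|\,X,V(x))+\Gamma(x|_{i\to0})$. The cache $V(x)$ can be coupled so that it contains $V_i$. The first term is then $o(1)$ by Fano's inequality.
\end{proof}

We refer to an application of Lemma~\ref{lem:basic}(b) as \emph{peeling} message $i$.

\begin{lemma}\label{lem:group}
Suppose that $\nu_j\le\mu_{ij}$ for all distinct $i,j\in G$, and that $x_j=0$ for $j\notin G$. Then $F(x)\ge\Phi_G(x;\nu)-o(1)$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:chord} in turn to each coordinate with $x_j>\nu_j$. This gives $F(x)\ge\E F(y)$, where $y_j=1$ if $B_j=1$ and $y_j=\min\{x_j,\nu_j\}$ otherwise.

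Fix a realization of the $B_j$. If some $B_j$ equals one, let $j^*$ maximize $d_j$ among those indices. Lower the other coordinates with $B_j=1$ to $\nu_j=\min\{x_j,\nu_j\}$, which does not increase $F$. Every coordinate $j\ne j^*$ is now at most $\nu_j$, so we can peel $j^*$ and then the rest of $G$ in any order. If no $B_j$ equals one, we peel in any order from the start. In both cases,
\[
F(y)\ge\sum_{j\in G}\min\{x_j,\nu_j\}R_j+\max_{j\in G}B_jd_j-o(1).
\]
Taking expectations completes the proof.
\end{proof}

\noindent{\bf Derivation of~\eqref{eq:O}:} Start from $1\ge F(\mu_i)$ and peel $i$. Then apply Lemma~\ref{lem:group} with $G=\{j,k\}$, $\nu_j=\mu_{kj}$ and $\nu_k=\mu_{jk}$.

\noindent{\bf Derivation of~\eqref{eq:two}:} Start from $1\ge F(\mu_i)$ and peel $i$. Each remaining coordinate $k$ equals $\theta^g_k$, so the other members of $G_g$ can be peeled one after another. Then apply Lemma~\ref{lem:group} with $G=G_{\bar g}$ and $\nu=\theta^{\bar g}$.

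\noindent{\bf Acyclic case of Theorem~\ref{thm:cycle}:} Start from $1\ge F(\mu_i)$ and peel $i$. The unpeeled messages induce an acyclic subgraph of $\mathcal D_i$, which has a sink $j$. For every other unpeeled $k$ we then have $\mu_{ik}\le\mu_{jk}$, so $j$ can be peeled. Repeating this gives $\sum_j\mu_{ij}R_j\le1$. Hence $\cC_L\subseteq\mathcal R_0$ for all $L$. The reverse inclusion is Lemma~\ref{lem:bin} below with $Z=W$.

\section{Achievability Proofs of Theorems~\ref{thm:three} and~\ref{thm:two}}\label{sec:ach}

As a warm-up, consider packets of two bits. Write three packets of $W_1$ as the \emph{rows} of a $3\times2$ array, and three packets of $W_2$ as the \emph{columns} of a $2\times3$ array. Let $T_1$ be the first two rows of $W_1$, and let $T_2$ be the first two columns of $W_2$. Form eight bits: the sum of the three rows of $W_1$, the sum of the three columns of $W_2$, and the $2\times2$ array $T_1+T_2$.

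If $\Rx_1$ misses one packet of $W_2$, it recovers that packet from the sum of the columns. It then obtains $T_1$, and hence $W_1$. The same holds for $\Rx_2$.

Now suppose that $\Rx_3$ misses two packets of each message. After learning the row sum, it knows $T_1$ up to an array $\alpha\otimes y$, where $y$ is arbitrary and $\alpha\ne0$ depends on the missing rows. Likewise, it knows $T_2$ up to an array $y'\otimes\beta$. These two planes share the line spanned by $\alpha\otimes\beta$, \emph{whichever packets are missing}. So only seven of the eight bits are new to $\Rx_3$. The overlap is guaranteed although the transmitter does not know where it lies.

The general scheme has two stages. The transmitter first computes a function $Z$ of this kind, and then delivers $Z$ to everyone by binning.

\begin{lemma}\label{lem:bin}
Consider a block of $M_j$ packets of each message $W_j$, and let $Z$ be a function of these blocks. With all entropies computed on one block, suppose that
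\[
T>\max_iH(Z\,|\,V_i)+\sum_iH(W_i\,|\,Z,V_i).
\]
Then $(M_1,\dots,M_K)/T\in\cC_L$.
\end{lemma}

\begin{proof}
Repeat the block independently many times. By the Slepian--Wolf theorem~\cite{sw}, a random bin index of rate above $H(Z|V_i)$ lets $\Rx_i$ recover the $Z$-sequence with vanishing error probability. By a union bound, one index of rate above the maximum serves all receivers~\cite{sgarro}. Then send, for each $i$, a bin index of $W_i$ at a rate above $H(W_i|Z,V_i)$.
\end{proof}

\noindent{\bf Array codes:} Let $\cJ$ be a set of $h$ messages with thresholds $\nu_j<1$. Fix an integer $D$, put $N_j=\lceil D/(1-\nu_j)\rceil$, and take a field $\F$ with at least $\max_jN_j$ elements.

A block of $W_j$ is an array over $\F$ with $h$ axes, indexed by $\cJ$. It has side $N_j$ along axis $j$ and side $D$ along the other axes. Its $N_j$ packets are its slices along axis $j$, so each packet has $D^{h-1}$ symbols.

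Let $P_j$ be an $(N_j-D)\times N_j$ Vandermonde matrix, so that any $N_j-D$ of its columns are independent. Let $Q_j$ be a $D\times N_j$ matrix that completes $P_j$ to an invertible matrix. Apply $P_j$ and $Q_j$ along axis $j$ of $W_j$, and call the results $S_j$ and $T_j$. The pair $(S_j,T_j)$ determines the block, and all the $T_j$ lie in the same space $(\F^D)^{\otimes h}$. Define
\[
Z^+=\Big((S_j)_{j\in\cJ},\ \sum_{j\in\cJ}T_j\Big),\qquad Z^-=\Big((S_j)_{j\in\cJ},\ (T_j-T_k)_{j,k\in\cJ}\Big).
\]
The second code is needed only for Theorem~\ref{thm:cycle}.

\begin{lemma}\label{lem:array}
Let $v$ be a cache with fixed indices that misses $e_j$ packets of $W_j$, and put $\kappa_j=(e_j-N_j+D)^+/D$. In units of $D$ packets,
\begin{align*}
H(Z^+|v)&=\sum_j\Big(\frac{e_j}D-\kappa_j\Big)+1-\prod_j(1-\kappa_j), & H(W_i|Z^+,v)&\le\sum_{j\ne i}\kappa_j,\\
H(Z^-|v)&=\sum_j\frac{e_j}D-\prod_j\kappa_j, & H(W_\cJ|Z^-,v)&=\prod_j\kappa_j .
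\end{align*}
\end{lemma}

\begin{proof}
One unit is $D^h$ field symbols. The columns of $P_j$ at the missing positions have rank $\min\{e_j,N_j-D\}=e_j-\kappa_jD$. Hence $H(S_j|v)=e_j/D-\kappa_j$.

The vectors of $\ker P_j$ supported on the missing positions form a space of dimension $\kappa_jD$. The matrix $Q_j$ is injective on $\ker P_j$, so it maps this space onto a subspace $A_j\subseteq\F^D$ of the same dimension. Given $v$ and all the $S_j$, the arrays $T_j$ are independent, and $T_j$ is uniform on a coset of
\[
\mathcal A_j=\F^D\otimes\cdots\otimes A_j\otimes\cdots\otimes\F^D,
\]
where $A_j$ stands on axis $j$.

On each axis $j$, choose a basis of $\F^D$ that starts with a basis of $A_j$. In the product basis, $\mathcal A_j$ is spanned by the basis vectors whose $j$th index is at most $\kappa_jD$. Counting basis vectors gives
\[
\dim\sum_j\mathcal A_j=D^h\Big(1-\prod_j(1-\kappa_j)\Big),\qquad \dim\bigcap_j\mathcal A_j=D^h\prod_j\kappa_j .
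\]
The first identity gives $H(Z^+|v)$. Given $Z^+$, the arrays $(T_j)_{j\ne i}$ determine $W_i$, which gives the bound on $H(W_i|Z^+,v)$. Given $Z^-$ and $v$, the $T_j$ are known up to a common shift that is uniform on $\bigcap_j\mathcal A_j$. This gives $H(W_\cJ|Z^-,v)$, and $H(Z^-|v)$ follows by subtracting it from $\sum_je_j/D$.
\end{proof}

For a random cache, $\kappa_j$ concentrates around $\xi_j$. The Appendix makes this precise and fits the arrays into packets of $L$ bits, with the following result. Put $\eta_L=((\log L)/L)^{1/(2h_0-2)}$, where $h_0\ge2$ is a bound on $|\cJ|$.

\begin{lemma}\label{lem:avg}
For every large $L$ there is an integer $D$ for which both codes can be applied to blocks of $N_j$ packets of $L$ bits. Uniformly in $x$, and in units of $D$ packets,
\begin{align}
H(Z^+|V(x))&\le\sum_j\frac{\min\{x_j,\nu_j\}}{1-\nu_j}+1-\prod_j(1-\xi_j)+O(\eta_L),\label{eq:a1}\\
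H(W_i|Z^+,V(x))&\le\sum_{j\ne i}\xi_j+O(\eta_L),\label{eq:a2}\\
H(Z^-|V(x))&\le\sum_j\frac{x_j}{1-\nu_j}-\prod_j\xi_j+O(\eta_L),\label{eq:a3}\\
H(W_\cJ|Z^-,V(x))&\le\prod_j\xi_j+O(\eta_L).\label{eq:a4}
\end{align}
The implied constants depend only on $h_0$ and the thresholds.
\end{lemma}

\noindent{\bf Achievability protocol for one group:} Fix $R\in[0,1]^K$, a group $G$ with thresholds $\nu$, and a large scale $M$. For each message with $\nu_j=1$, include $\lceil MR_j\rceil$ uncoded packets. Label the other messages $1,\dots,p$ so that $d_1\ge\dots\ge d_p$, and put $d_{p+1}=0$ and $w_h=d_h-d_{h+1}$.

For each $h\le p$, apply the code $Z^+$ with $\cJ=\{1,\dots,h\}$ to $\lceil Mw_h/D\rceil$ fresh blocks. Let $Z_G$ collect all these outputs. The number of packets of $W_j$ that are used is at least
\[
\sum_{h\ge j}\frac{Mw_h}{D}N_j\ge\frac{Md_j}{1-\nu_j}=MR_j .
\]
Choose $M$ so large that the rounding costs $O(M\eta_L)$. Observe that
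\[
\max_jB_jd_j=\sum_hw_h\,\mathbf 1\{B_j=1\text{ for some }j\le h\}.
\]
Summing~\eqref{eq:a1} over the blocks therefore gives
\begin{equation}\label{eq:load}
\tfrac1MH(Z_G|V(x))\le\Phi_G(x;\nu)+O(\eta_L).
\end{equation}
If $i\in G$ and $\mu_{ij}\le\nu_j$ for all $j\in G\setminus\{i\}$, then these $\xi_j$ vanish at $x=\mu_i$. In that case~\eqref{eq:a2} gives
\begin{equation}\label{eq:res}
\tfrac1MH(W_i|Z_G,V_i)=O(\eta_L).
\end{equation}

\noindent{\bf Achievable rates:} Partition the messages into groups. Choose thresholds with $\nu_j\ge\mu_{ij}$ whenever $i\ne j$ lie in the same group, and let $Z$ collect all the $Z_G$. By Lemma~\ref{lem:bin}, \eqref{eq:load} and~\eqref{eq:res},
\begin{equation}\label{eq:inner}
\sum_G\Phi_G(\mu_i;\nu)\le1\ \text{ for all }i\quad\Longrightarrow\quad(1-O(\eta_L))R\in\cC_L .
\end{equation}
By~\eqref{eq:Phi1}, the group that contains $i$ contributes $\sum_{j\in G}\mu_{ij}R_j$ to the $i$th sum, and so does every singleton group.

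For Theorem~\ref{thm:three}, take $h_0=2$. If no receiver is weak, use three singletons. If $\Rx_i$ is weak, use the groups $\{i\}$ and $\{j,k\}$, with $\nu_i=1$, $\nu_j=\mu_{kj}$ and $\nu_k=\mu_{jk}$. Then $\gamma_j=\gamma_k=0$, and by~\eqref{eq:Phi2} the conditions in~\eqref{eq:inner} are exactly~\eqref{eq:O}.

For Theorem~\ref{thm:two}, use the groups $G_1$ and $G_2$, with $\nu_j=\theta^g_j$ for $j\in G_g$. The conditions in~\eqref{eq:inner} are then exactly~\eqref{eq:two}. Together with Section~\ref{sec:conv}, this proves both theorems.

\section{Achievability Proof of Theorem~\ref{thm:cycle}}\label{sec:cyc}

Suppose that $\mathcal D_i$ has a cycle with vertex set $\cJ$. For each arc $j\to k$ of the cycle, set $\nu_k=\mu_{jk}$. Then $\nu_k<\mu_{ik}$ for all $k\in\cJ$, so the product $\pi=\prod_{k\in\cJ}\xi_k$, evaluated at $x=\mu_i$, is positive. For a small $t>0$, put
\[
R_k=\frac t{1-\nu_k}\quad(k\in\cJ),\qquad R_i=1-\sum_{k\in\cJ}\mu_{ik}R_k+\frac{t\pi}2,
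\]
and set all other rates to zero. This tuple lies outside $\mathcal R_0$.

Let $Z$ consist of $\lceil MR_i\rceil$ uncoded packets of $W_i$ and the outputs $Z^-$ of $\lceil Mt/D\rceil$ blocks. By~\eqref{eq:a3},
\[
\tfrac1MH(Z|V_i)\le1-t\pi/2+O(\eta_L).
\]
For $l\ne i$, we have $\frac1MH(Z|V_l)\le\mu_{li}+O(t)+O(\eta_L)$, and $\mu_{li}<1$. Each $j\in\cJ$ has $\xi_k=0$ at $x=\mu_j$ for its successor $k$ on the cycle. Hence $\frac1MH(W_j|Z,V_j)=O(\eta_L)$ by~\eqref{eq:a4}.

Choose first $t$ small and then $L$ large. Lemma~\ref{lem:bin} applies with $T=M$, so $R\in\cC_L$ and $\cC_\infty\ne\mathcal R_0$.

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}

If no receiver is weak, then $\cO=\mathcal R_0$, which is achieved at every $L$. Suppose next that $\Rx_i$ is weak and $\mu_{jk}=\mu_{kj}=0$. Add the packets of $W_j$ and $W_k$ one to one, as in~\cite{kao}, and include all unpaired packets and $W_i$ uncoded. A sum is new to $\Rx_i$ with probability $\mu_{ij}+\mu_{ik}-\mu_{ij}\mu_{ik}$, and each receiver can compute its message from $Z$ and its cache. Lemma~\ref{lem:bin} then gives $\cO$.

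In the remaining case we may assume that $\Rx_3$ is weak and $\mu_{12}>0$. Put
\[
a=1-\mu_{21},\qquad b=1-\mu_{12}<1,\qquad q=2^L.
\]
Let $R$ meet the third constraint in~\eqref{eq:O} with equality, and let $aR_1=bR_2=t>0$. For small $t$ this tuple lies in $\cO$, because $\mu_{13},\mu_{23}<1$. So it suffices to show that $R\notin\cC_L$ for every $t>0$.

Suppose that a sequence of codes achieves $R$. We will show that many virtual caches of $W_2$ give independent information about one packet of $W_1$, and that their total exceeds what the packet can hold. All limits are as $n\to\infty$, and $\log$ is to the base $q$.

\smallskip\noindent{\bf Step 1: The extremal inequality holds with equality everywhere.} Write $\Gamma_n(u,v)=\Gamma(1-u,1-v,0)$, so that $u$ and $v$ are the \emph{known} fractions of $W_1$ and $W_2$. We claim that
\begin{equation}\label{eq:bil}
\Gamma_n(u,v)\to t\Big(1-\frac ua\Big)\Big(1-\frac vb\Big)\qquad\text{on }[0,a]\times[0,b].
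\end{equation}
Let $\Delta_n$ be the right side minus the left side. It is concave in each variable by Lemma~\ref{lem:basic}(a).

Peeling $2$ and then $1$ gives $\Gamma_n(a,0)\to0$. Similarly $\Gamma_n(0,b)\to0$, and $\Gamma_n(a,b)\to0$ by monotonicity. By~\eqref{eq:exit}, $\Gamma_n(0,0)\le\Gamma_n(a,0)+am_1/n=t+o(1)$. Thus $\Delta_n\ge-o(1)$ at the four corners, and by concavity on the whole rectangle.

The point $(u_0,v_0)=(1-\mu_{31},1-\mu_{32})$ is interior to the rectangle. Peeling $3$ and using~\eqref{eq:FG},
\[
1\ge F(\mu_3)\ge R_3+\mu_{31}R_1+\mu_{32}R_2-\Gamma_n(u_0,v_0)-o(1).
\]
Since $R$ meets the third constraint with equality,
\[
\Gamma_n(u_0,v_0)\ge\gamma_3(R)-o(1)=t\Big(1-\frac{u_0}a\Big)\Big(1-\frac{v_0}b\Big)-o(1).
\]
That is, $\Delta_n(u_0,v_0)\le o(1)$. A concave function on an interval that is at least $-\delta$ everywhere, and at most $\delta$ at a fixed interior point, is $O(\delta)$ everywhere. Apply this along the line $v=v_0$, and then along each line of constant $u$. This proves~\eqref{eq:bil}.

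Pointwise convergence of convex functions to a differentiable limit implies convergence of the derivatives at interior points. Hence
\begin{equation}\label{eq:der}
-\frac{\partial\Gamma_n}{\partial u}\Big(\frac a2,v\Big)\to R_1\Big(1-\frac vb\Big),\qquad 0\le v\le b .
\end{equation}

\smallskip\noindent{\bf Step 2: Virtual caches.} Fix an integer $r\ge q/b$. Assign each packet of $W_2$ independently and uniformly to one of $r$ classes, and let $Y_c$ be the packets in class $c$. Assign each position of $W_1$ independently to a set $A$ with probability $a/2$, to a set $B$ with probability $a/2$, or to neither. Let $U=(U_e)_{e\in A}$ be the packets of $W_1$ in $A$. Let $\Theta$ consist of $X$, $W_3$, the packets of $W_1$ in $B$, and all the random assignments.

Below, $J$ is a set of at most $q$ classes. Then $Y_J$ is a sample of $W_2$ at rate $|J|/r\le b$. From~\eqref{eq:bil},
\begin{equation}\label{eq:U}
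H(U|\Theta)=n\big[\Gamma_n(\tfrac a2,0)-\Gamma_n(a,0)\big]=\frac{nt}2+o(n)=\E|A|+o(n).
\end{equation}
In the same way,
\[
H(Y_J|\Theta)=n\big[\Gamma_n(\tfrac a2,0)-\Gamma_n(\tfrac a2,\tfrac{|J|}r)\big]=|J|\frac{nt}{2rb}+o(n).
\]
This is linear in $|J|$, so
\begin{equation}\label{eq:ind}
I(Y_c;Y_{J\setminus\{c\}}\,|\,\Theta)=o(n),\qquad c\in J.
\end{equation}

Now draw a position $e$ of $W_1$ uniformly, and condition on the event $e\in A$. This event does not involve the messages. Under this law, the mean of a quantity $\psi(e)$ equals $\E[\sum_{e\in A}\psi(e)]/\E|A|$. Also, $B$ is still a sample of rate $a/2$ of the other positions. Therefore~\eqref{eq:exit} and~\eqref{eq:der} give
\begin{equation}\label{eq:single}
H(U_e\,|\,\Theta,e,Y_J)=-\frac n{m_1}\frac{\partial\Gamma_n}{\partial u}\Big(\frac a2,\frac{|J|}r\Big)\to1-\frac{|J|}{rb}.
\end{equation}
For $w\in\F_2^L$, define the random quantities
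\[
\ell_c(w)=q\Pr(U_e=w\,|\,\Theta,e,Y_c),\qquad \Lambda_J=\frac1q\sum_w\prod_{c\in J}\ell_c(w),
\]
with $\Lambda_\emptyset=1$. They are bounded uniformly in $n$. Almost surely $\ell_c(U_e)>0$, and hence $\Lambda_J>0$. By~\eqref{eq:single},
\begin{equation}\label{eq:each}
\E\log\ell_c(U_e)=1-H(U_e\,|\,\Theta,e,Y_c)\to\frac1{rb}.
\end{equation}

\smallskip\noindent{\bf Step 3: $\Lambda_J\to1$ in probability.} We first show that $\E\Lambda_J\to1$. Take $c\in J$ and put $J'=J\setminus\{c\}$. Let $\tilde U$ be a fresh draw from the law of $U$ given $(\Theta,Y_c)$, conditionally independent of everything else. By data processing, \eqref{eq:U} and~\eqref{eq:ind},
\[
H(\tilde U\,|\,\Theta,Y_{J'})\ge H(U|\Theta)-I(Y_c;Y_{J'}|\Theta)=\E|A|-o(n).
\]
By subadditivity, $H(\tilde U_e\,|\,\Theta,e,Y_{J'})\to1$. By Pinsker's inequality, the law of $\tilde U_e$ given $(\Theta,e,Y_{J'})$ is then within $o(1)$ of uniform in mean total variation. On the other hand, its law given $(\Theta,e,Y_J)$ is $\ell_c/q$. Hence
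\[
\E\Lambda_J=\E\prod_{c'\in J'}\ell_{c'}(\tilde U_e)=\E\Lambda_{J'}+o(1),
\]
and induction on $|J|$ gives $\E\Lambda_J\to1$.

Next, $w\mapsto\prod_{c\in J}\ell_c(w)/(q\Lambda_J)$ is a probability distribution determined by $(\Theta,e,Y_J)$. Cross-entropy is at least entropy, so
\[
H(U_e\,|\,\Theta,e,Y_J)\le1+\E\log\Lambda_J-\sum_{c\in J}\E\log\ell_c(U_e).
\]
By~\eqref{eq:single} and~\eqref{eq:each}, this gives $\liminf\E\log\Lambda_J\ge0$. Therefore $\E[\Lambda_J-1-\ln\Lambda_J]\to0$. The function $z-1-\ln z$ is non-negative and is bounded away from zero outside every neighborhood of $z=1$. Hence $\Lambda_J\to1$ in probability.

\smallskip\noindent{\bf Step 4: A packet has too few dimensions.} The functions $f_c=\ell_c-1$ lie in the $(q-1)$-dimensional space of functions on $\F_2^L$ with mean zero. Under the inner product $\langle f,f'\rangle=\frac1q\sum_wf(w)f'(w)$, we have for $c\ne c'$
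\[
\langle f_c,f_{c'}\rangle=\Lambda_{\{c,c'\}}-1\to0\quad\text{in probability}.
\]
The Gram matrix of any $q$ of the $f_c$ is singular and has bounded entries. Expanding its determinant shows that the product of its diagonal entries tends to zero in probability.

Let $J^*$ be the random set of the $q-1$ classes with the largest $\|f_c\|$. It follows that $\max_{c\notin J^*}\|f_c\|\to0$ in probability. Since $\prod_{c\in J^*}\ell_c(U_e)\le q\Lambda_{J^*}$ and $\ln\ell_c\le f_c$,
\[
\sum_{c=1}^r\log\ell_c(U_e)\le1+\max_{|J|=q-1}(\log\Lambda_J)^++\frac1{\ln q}\sum_{c\notin J^*}|f_c(U_e)| .
\]
The last two terms are bounded and tend to zero in probability, so their means tend to zero. By~\eqref{eq:each}, the mean of the left side tends to $1/b$. Thus $1/b\le1$, which contradicts $b<1$. This completes the proof of Theorem~\ref{thm:finite}.

\section{Conclusion}\label{sec:concl}

We determined the long-packet capacity region of blind index coding for three receivers, and for any number of receivers with two cache profiles. Encoding each message along its own axis makes the interference overlap by the largest amount that the extremal entropy inequality allows, for every cache pattern. Packets of bounded length cannot do this, so the outer bound of~\cite{kao} is in general approached but not attained. Two problems remain open: the exact three-receiver region at a fixed packet length, including $L=1$, in the cases where that bound is loose, and the long-packet region for four or more receivers with general caches.

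\appendices
\section{Proof of Lemma~\ref{lem:avg}}

Let $\bar\nu<1$ be the largest threshold in use. Take $\F=\F_{2^s}$, where
\[
s=\Big\lceil\log_2\Big(1+\frac L{1-\bar\nu}\Big)\Big\rceil,\qquad D=\big\lfloor(L/s)^{1/(h_0-1)}\big\rfloor .
\]
Then $N_j\le2^s$ and $D^{-1/2}=O(\eta_L)$. Put $L'=sD^{h_0-1}$, so that $0\le1-L'/L=O(1/D)$.

Cut the first $L'$ bits of every packet into $D^{h_0-h}$ pieces of $D^{h-1}$ field symbols each, and apply the array code separately for each piece index. Append the last $L-L'$ bits of every packet to the output uncoded. Given the cache indices, the pieces are independent and have the same missing positions. The formulas of Lemma~\ref{lem:array} therefore hold up to an additive $O(1/D)$.

Under $V(x)$, the count $e_j$ is binomial with parameters $N_j$ and $x_j$, and $N_j/D=1/(1-\nu_j)+O(1/D)$. Hence
\[
\E\Big|\frac{e_j}D-\frac{x_j}{1-\nu_j}\Big|=O(D^{-1/2}),\qquad \E|\kappa_j-\xi_j|=O(D^{-1/2}).
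\]
The formulas of Lemma~\ref{lem:array} are Lipschitz in $e_j/D$ and in $\kappa_j\in[0,1]$. Averaging them over the cache indices, and using
\[
\frac{x_j}{1-\nu_j}-\xi_j=\frac{\min\{x_j,\nu_j\}}{1-\nu_j},
\]
gives~\eqref{eq:a1}--\eqref{eq:a4}.

\end{document}
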